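\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Maximum Spectral Sum of Graphs via Newton's Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectral sum $S_2(G)$ of a graph $G$ is the sum of its two largest
adjacency eigenvalues.  Huang and Wei proved that, for each $n\geq5$,
a single explicit graph $K_n^\star$ maximizes $S_2$ among the graphs
of order $n$, and that $S_2(K_n^\star)\leq\frac{8n}{7}-2$, with
equality precisely when $7\mid n$.  We give a short proof of the whole
theorem, uniqueness included.  Every maximizer has a bipartite
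complement, so the principal minors of $A(G)+I$ of orders three and
four are nonpositive.  Two applications of Newton's inequalities then
give the key spectral estimate.  A balancing argument for a product of
three numbers identifies the extremal graph.  Chain graphs, total
nonnegativity and a separate equality analysis are not needed.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges.
The eigenvalues of a real symmetric matrix $M$ of order $n$ are
denoted by $\lambda_1(M)\geq\cdots\geq\lambda_n(M)$.  A graph $G$ has
adjacency matrix $A(G)$, complement $\overline G$ and $e(G)$ edges,
and we put
\[
 \lambda_i(G)=\lambda_i(A(G)),\qquad
 S_2(G)=\lambda_1(G)+\lambda_2(G).
\]
The symbols $I$ and $J$ stand for identity and all-ones matrices.
Sums of the largest eigenvalues of a graph were bounded by Mohar
\cite{Mohar2009} and by Das, Mojallal and Sun \cite{DasEtAl2019}.
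This paper concerns the largest value of the \emph{spectral sum}
$S_2(G)$ at a given order.

The problem began with Gernert's conjecture that $S_2(G)\leq n$ for
all graphs of order $n$.  Nikiforov \cite{Nikiforov2006} found
counterexamples and proved that $S_2(G)\leq2n/\sqrt3$.  Ebrahimi B.,
Mohar, Nikiforov and Ahmady \cite{EbrahimiEtAl2008} improved the upper
bound, attained the value $8n/7-2$ whenever $7\mid n$, and conjectured
that $8/7$ is the right coefficient.  Their examples have the form
\[
 K(n,p,q)=\overline{K_{p,q}\cup(n-p-q)K_1}
 \qquad(p,q\geq0,\ p+q\leq n).
\]
For $n=7k+r$ with $0\leq r\leq6$, let
\begin{equation}\label{eq:candidate}
 K_n^\star=K\left(n,\left\lceil\frac{s_n}2\right\rceil,
                    \left\lfloor\frac{s_n}2\right\rfloor\right),
 \qquad\text{where}\quad
 s_n=
 \begin{cases}
 4k,&r=0,1,\\
 4k+1,&r=2,\\
 4k+2,&r=3,4,\\
 4k+3,&r=5,\\
 4k+4,&r=6.
 \end{cases}
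\end{equation}
Aouchiche and Hansen \cite{AouchicheHansen2010} conjectured that
$K_n^\star$ is extremal among connected graphs.  Kumar, Liu, Monterde,
Pragada and Tait \cite{KumarEtAl2026} used graph limits and matrix
sums of squares to prove $S_2(G)\leq8n/7$, and conjectured that
$K_n^\star$ is the only extremal graph.  Huang and Wei
\cite{HuangWei2026} settled both conjectures with the following
theorem.

\begin{theorem}[Huang and Wei]\label{thm:main}
Let $n\geq5$.  Every graph $G$ of order $n$ satisfies
\[
 S_2(G)\leq S_2(K_n^\star)\leq\frac{8n}{7}-2.
\]
The first inequality is an equality if and only if $G\cong K_n^\star$,
and the second if and only if $7\mid n$.
\end{theorem}

Paulin \cite{Paulin2026} has since obtained a sharp quadratic
inequality between $\lambda_1(G)$ and $\lambda_2(G)$ by solving a
geometric optimization problem with Lagrange multipliers.  His
inequality gives another proof that $S_2(G)\leq8n/7-2$, but it does
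not by itself determine the maximum at every order or the extremal
graphs.  To our knowledge, the only previous proof of the full
Theorem~\ref{thm:main} is that of \cite{HuangWei2026}.

We give a much shorter proof.  Its outline is due to Huang and Wei.
They work with the eigenvalues $\mu_1\geq\cdots\geq\mu_n$ of $A(G)+I$
and derive the \emph{tail inequality}
$\sum_{3\leq i<j\leq n}\mu_i\mu_j\leq0$ from the signs of the
coefficients of $\prod_i(1+\mu_it)$.  They then combine it with a gap
of $(3-\sqrt5)/2$ to exclude graphs outside the family $K(n,p,q)$.  We
keep this outline, assume none of their results, and replace the three
long parts of their argument.

First, the tail inequality is proved in \cite{HuangWei2026} for
complements of chain graphs.  That proof inverts a weighted Ferrers
quotient, finds the sign of every coefficient, and tracks sign changes
by the variation-diminishing theorem, with a perturbation and a limit
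for degenerate cases.  We show that the coefficients of $t^3$ and
$t^4$ suffice, thanks to Newton's inequalities.  Their signs follow
from three small determinants whenever $\overline G$ is bipartite.
Second, this weaker hypothesis is easily verified for \emph{every}
maximizer, so uniqueness requires no further argument.  Third, we
optimize over $K(n,p,q)$ by balancing three numbers with a fixed sum.
One identity then replaces the polynomial evaluations in each residue
class modulo $7$.  Besides the inequalities of Ky Fan and Newton,
which are stated below, we use only textbook facts such as
interlacing and the Perron--Frobenius theorem; see
\cite{BrouwerHaemers2012}.

Section~\ref{sec:basic} treats the family $K(n,p,q)$ and shows that
maximizers have bipartite complements.  Section~\ref{sec:estimates}
proves the tail inequality and deduces Theorem~\ref{thm:main}.

\section{Basic results and the structural reduction}
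\label{sec:basic}

We begin with the variational principle of Ky Fan \cite{Fan1949}, in
the form that we need.

\begin{lemma}\label{lem:ky-fan}
If $M$ is a real symmetric matrix and $\mathbf x,\mathbf y$ are
orthonormal vectors, then
$\mathbf x^{\mathsf T}M\mathbf x+\mathbf y^{\mathsf T}M\mathbf y
\leq\lambda_1(M)+\lambda_2(M)$.
\end{lemma}

Given a graph $G$ of order $n$, define
\[
 B(G)=A(G)+I=J-A(\overline G),\qquad \tau(G)=S_2(G)-(n-2).
\]
Thus $B(G)$ has trace $n$, and its two largest eigenvalues add up to
$n+\tau(G)$.  The following routine computation also appears in
\cite{HuangWei2026}.

\begin{lemma}\label{lem:cubic}
If $p,q,c$ are positive integers with sum $n$, then
$\tau(K(n,p,q))$ is the unique positive solution $t$ of
\begin{equation}\label{eq:cubic}
 t^2(n+t)=pq(c-t).
\end{equation}
\end{lemma}

\begin{proof}
The image of $B(K(n,p,q))$ lies in the space of vectors that are
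constant on each of the three parts, of sizes $p,q,c$.  On this space
the matrix acts as
\[
 Q=\begin{pmatrix}p&0&c\\0&q&c\\p&q&c\end{pmatrix},
 \qquad\text{and}\qquad
 \det(tI+Q)=t^2(n+t)-pq(c-t).
\]
So its spectrum consists of zeros and the three eigenvalues of $Q$.
These are real, with sum $n>0$ and product $-pqc<0$, so exactly one of
them, say $-t$, is negative.  The other two are positive and have sum
$n+t$.
\end{proof}

The three factors on the right of \eqref{eq:cubic} have sum $n-t$,
whatever the part sizes are.  We find the best sizes by making these
factors nearly equal.  Put $\tau_n=\tau(K_n^\star)$.

\begin{proposition}\label{prop:family}
Let $n\geq5$.  Up to isomorphism, $K_n^\star$ is the only maximizer of
$S_2$ among the graphs $K(n,p,q)$ with $p,q\geq1$ and $p+q<n$.
Furthermore, $0<\tau_n\leq n/7$, with $\tau_n=n/7$ if and only if
$7\mid n$, and
\begin{equation}\label{eq:deficit}
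 (n+\tau_n)(n-7\tau_n)<3.
\end{equation}
\end{proposition}

\begin{proof}
Take any maximizer $K(n,p,q)$ in this family, with $p\geq q$.  Write
$c=n-p-q$, $\tau=\tau(K(n,p,q))$ and $z=c-\tau$.  By
Lemma~\ref{lem:cubic},
\[
 \tau>0,\qquad p+q+z=n-\tau,\qquad pqz=\tau^2(n+\tau),
\]
and so $z>0$.  If $p',q',c'$ are any positive integers with sum $n$,
then $\tau'=\tau(K(n,p',q'))$ satisfies $0<\tau'\leq\tau$, whence
\[
 p'q'(c'-\tau)\leq p'q'(c'-\tau')=(\tau')^2(n+\tau')\leq pqz.
\]
It follows that \emph{any two of $p,q,z$ differ by at most one}.
Otherwise, moving a unit from the larger to the smaller would keep all
three positive and increase their product.

Expanding both sides verifies each equality in
\begin{equation}\label{eq:identity}
\begin{aligned}
 2(n-7\tau)(n+2\tau)^2
 &=2(n-\tau)^3-54\tau^2(n+\tau)\\
 &=2(p+q+z)^3-54pqz\\
 &=(p+q+7z)(p-q)^2+(q+z+7p)(q-z)^2\\
 &\qquad+(z+p+7q)(z-p)^2.
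\end{aligned}
\end{equation}
Since $p,q,z$ lie in an interval of length one, the three squares have
sum at most $2$.  Their coefficients are positive and at most
$3(n-\tau)+4$; for instance,
$p+q+7z=3(n-\tau)+2(z-p)+2(z-q)$.  With $\eta=n-7\tau$, we obtain
\begin{equation}\label{eq:eta}
 0\leq\eta\,(n+2\tau)^2\leq3(n-\tau)+4.
\end{equation}
In particular, $0\leq\eta<(3n+4)/n^2<1$.  Thus
$\tau>(n-1)/7>4/9$, and the right side of \eqref{eq:eta} is less than
$3(n+2\tau)$.  Therefore
\begin{equation}\label{eq:eta-small}
 0\leq\eta\,(n+\tau)\leq\eta\,(n+2\tau)<3.
\end{equation}

We next identify $s=p+q$.  If $s=2j$, then $p=q=j$ and
$n-\tau=s+z\in[3j-1,3j+1]$.  If $s=2j+1$, then $(p,q)=(j+1,j)$ and
$n-\tau\in[3j+1,3j+2]$.  The intervals belonging to different values
of $s$ meet at most in an endpoint.  Write $n=7k+r$ with
$0\leq r\leq6$.  After subtracting $6k$, the intervals for
$s=4k,\ldots,4k+4$ become
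\[
 [-1,1],\quad[1,2],\quad[2,4],\quad[4,5],\quad[5,7].
\]
As $0\leq\eta<1$, the number $n-\tau-6k=r-(r-\eta)/7$ lies in $[0,1)$
when $r=0$, and in $(r-1,r)$ when $r\geq1$.  Comparison with
\eqref{eq:candidate} gives $s=s_n$.  Hence the maximizer is
$K_n^\star$ and $\tau=\tau_n$, so \eqref{eq:eta-small} yields both
$\tau_n\leq n/7$ and \eqref{eq:deficit}.

If $\tau_n=n/7$, then \eqref{eq:identity} forces $p=q=z=2n/7$, and so
$7\mid n$.  Conversely, if $n=7k$, then $(p,q,c)=(2k,2k,3k)$ and $t=k$
solves \eqref{eq:cubic}.
\end{proof}

We now pass to arbitrary graphs.  The edge-addition step in the next
proof is one half of the adjacency criterion used in
\cite{KumarEtAl2026,HuangWei2026}.

\begin{proposition}\label{prop:bipartite}
Let $G$ be any graph that maximizes $S_2$ among the graphs of order
$n\geq5$.  Then $G$ is connected and $\overline G$ is bipartite.
\end{proposition}

\begin{proof}
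Assume that $G$ is disconnected.  If $\lambda_1(G)$ and $\lambda_2(G)$
come from different components, of orders $n_1$ and $n_2$, then
$S_2(G)\leq(n_1-1)+(n_2-1)\leq n-2$.  This is impossible because
$\tau_n>0$.  So they are the two largest eigenvalues of one component
$C$.  Let $G'$ be a connected graph of order $n$ that contains $C$ as
an induced subgraph.  Then $\lambda_1(G')>\lambda_1(C)$ by the
Perron--Frobenius theorem, and $\lambda_2(G')\geq\lambda_2(C)$ by
interlacing.  This contradicts the maximality of $G$.

Thus $G$ is connected, and it has orthonormal eigenvectors
$\mathbf x,\mathbf y$ for $\lambda_1(G),\lambda_2(G)$ such that all
entries of $\mathbf x$ are positive.  If $uv$ is an edge of
$\overline G$, then Lemma~\ref{lem:ky-fan} gives
\[
 S_2(G)\geq S_2(G+uv)\geq S_2(G)+2(x_ux_v+y_uy_v),
\]
so $y_uy_v<0$.  Hence $\{u:y_u\geq0\}$ and $\{u:y_u<0\}$ form a
bipartition of $\overline G$.
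\end{proof}

\section{Spectral estimates and proof of the main theorem}
\label{sec:estimates}

We bound $e(\overline G)$ from above and from below in terms of the
two largest eigenvalues of $B(G)$.  The upper bound comes from
Newton's inequalities \cite{HardyEtAl1952,Niculescu2000}.  They state
that if $\alpha_1,\ldots,\alpha_m$ are real numbers, of arbitrary
signs, and
\begin{equation}\label{eq:real-rooted}
 P(t)=\prod_{i=1}^m(1+\alpha_it)=\sum_{j\geq0}a_jt^j,
\end{equation}
then
\[
 a_{j-1}a_{j+1}\leq\frac{j}{j+1}\cdot\frac{m-j}{m-j+1}\,a_j^2
 \qquad(1\leq j<m).
\]
Since $a_{j+1}=0$ for $j\geq m$, it follows that
\begin{equation}\label{eq:newton}
 a_{j-1}a_{j+1}<a_j^2
 \qquad\text{whenever $j\geq1$ and $a_j\neq0$.}
\end{equation}
This lets us remove a linear factor while keeping control of one sign.

\begin{lemma}\label{lem:remove-factor}
Let $P$ be as in \eqref{eq:real-rooted}, and let $\alpha>0$ and
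$j\geq1$.  If the coefficients of $t^j$ and $t^{j+1}$ in
$(1+\alpha t)P(t)$ are both nonpositive, then $a_j\leq0$.
\end{lemma}

\begin{proof}
The hypotheses say that $-a_{j-1}\geq a_j/\alpha$ and
$-a_{j+1}\geq\alpha a_j$.  If $a_j>0$, multiplying them gives
$a_{j-1}a_{j+1}\geq a_j^2$, contrary to \eqref{eq:newton}.
\end{proof}

Applying the lemma twice proves the tail inequality.

\begin{theorem}\label{thm:tail}
Let $G$ be a graph of order $n$ such that $H=\overline G$ is bipartite
and $\tau=\tau(G)>0$, and put $\mu_i=\lambda_i(B(G))$.  Then
$\sum_{3\leq i<j\leq n}\mu_i\mu_j\leq0$, and
\begin{equation}\label{eq:upper}
 e(H)\leq\mu_1\mu_2-(n+\tau)\tau.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu_1\leq n$ and $\mu_1+\mu_2=n+\tau$, we have
$\mu_1\geq\mu_2\geq\tau>0$.  Write
\[
 \prod_{i=1}^n(1+\mu_it)=\sum_{j\geq0}E_jt^j,\qquad
 \prod_{i=2}^n(1+\mu_it)=\sum_{j\geq0}g_jt^j,\qquad
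 \prod_{i=3}^n(1+\mu_it)=\sum_{j\geq0}f_jt^j.
\]
The coefficient $E_j$ is the sum of the principal minors of $B(G)$ of
order $j$:
\[
 E_j=\sum_{X\subseteq V(H),\ |X|=j}\det\bigl(J-A(H[X])\bigr).
\]
In particular, $E_2=e(H)$.  If two vertices have the same neighborhood
in the induced subgraph $H[X]$, then the corresponding minor has two
equal rows and vanishes.  The only bipartite graphs on three or four
vertices without such a pair are $K_2\cup K_1$, $2K_2$ and the path
$P_4$.  Their minors are, respectively,
\[
 \begin{vmatrix}1&0&1\\0&1&1\\1&1&1\end{vmatrix}=-1,\qquad
 \begin{vmatrix}1&0&1&1\\0&1&1&1\\1&1&1&0\\1&1&0&1\end{vmatrix}=-3,
 \qquad
 \begin{vmatrix}1&0&1&1\\0&1&0&1\\1&0&1&0\\1&1&0&1\end{vmatrix}=-1.
\]
Hence $E_3\leq0$ and $E_4\leq0$, and Lemma~\ref{lem:remove-factor}
with $\alpha=\mu_1$ and $j=3$ gives $g_3\leq0$.

Next, $f_1=n-\mu_1-\mu_2=-\tau$ and
$2f_2=f_1^2-\sum_{i\geq3}\mu_i^2\leq\tau^2$.  Therefore
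\[
 g_2=f_2-\mu_2\tau\leq\tfrac12\tau^2-\tau^2<0.
\]
Lemma~\ref{lem:remove-factor} with $\alpha=\mu_2$ and $j=2$ now gives
$f_2\leq0$, which is the first assertion.  The second follows from
$e(H)=E_2=\mu_1\mu_2+(\mu_1+\mu_2)f_1+f_2$.
\end{proof}

The lower bound rests on the standard comparison between $\lambda_2(G)$
and the least eigenvalue of $\overline G$, as in
\cite{Nikiforov2006}.  The additive gap is the one found in
\cite{HuangWei2026}; we obtain it directly from interlacing.

\begin{lemma}\label{lem:gap}
In the setting of Theorem~\ref{thm:tail}, suppose that $G$ is not
isomorphic to any $K(n,p,q)$ with $p,q\geq0$.  Then
$e(H)>\mu_2^2+\frac38$.
\end{lemma}

\begin{proof}
Fix a bipartition of $H$.  By hypothesis, $H$ has two nonisolated
vertices that lie on opposite sides and are not adjacent.  Together
with one neighbor of each, they induce $2K_2$ or $P_4$.  The second
largest eigenvalues of these graphs are $1$ and $(\sqrt5-1)/2$, so
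$\lambda_2(H)\geq(\sqrt5-1)/2$ by interlacing.  The spectrum of $H$ is
symmetric about zero, so the squares of its positive eigenvalues add
up to $e(H)$.  Thus
\[
 e(H)\geq\lambda_1(H)^2+\frac{3-\sqrt5}{2}>\lambda_1(H)^2+\frac38.
\]
Every unit vector $\mathbf v$ orthogonal to the all-ones vector
satisfies
\[
 \mathbf v^{\mathsf T}B(G)\mathbf v
 =-\mathbf v^{\mathsf T}A(H)\mathbf v\leq-\lambda_n(H)=\lambda_1(H).
\]
The Courant--Fischer theorem gives $\mu_2\leq\lambda_1(H)$.  Since
$\mu_2>0$, the lemma follows.
\end{proof}

It remains to compare the two bounds with \eqref{eq:deficit}.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
Let $G$ be any maximizer of $S_2$ among the graphs of order $n$, and
put $\tau=\tau(G)$ and $\mu_i=\lambda_i(B(G))$.  Then
$\tau\geq\tau_n>0$, and $\overline G$ is bipartite by
Proposition~\ref{prop:bipartite}.

Suppose that $G$ is not isomorphic to any $K(n,p,q)$.  By
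\eqref{eq:upper} and Lemma~\ref{lem:gap},
\[
 8(n+\tau)\tau+3<8\mu_2(\mu_1-\mu_2)
 =(\mu_1+\mu_2)^2-(\mu_1-3\mu_2)^2\leq(n+\tau)^2.
\]
Hence $(n+\tau)(n-7\tau)>3$.  But $(n+t)(n-7t)=n^2-6nt-7t^2$ decreases
for $t\geq0$, and $\tau\geq\tau_n$, so this contradicts
\eqref{eq:deficit}.

Therefore $G\cong K(n,p,q)$ for some $p,q$.  Here $p,q\geq1$ because
$\tau(K_n)=0$, and $p+q<n$ because $G$ is connected.
Proposition~\ref{prop:family} now shows that $G\cong K_n^\star$.  As
$G$ was an arbitrary maximizer, this proves the first inequality
together with its equality case.  The same proposition gives
$S_2(K_n^\star)=n-2+\tau_n\leq8n/7-2$, with equality if and only if
$7\mid n$.
\end{proof}

\end{document}
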